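\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Mod}{Mod}

\title[A spectral gap for chains in mapping class groups]{A uniform spectral gap for chains\\ in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that stable commutator length has a spectral gap for integral
chains in mapping class groups, and that a single constant serves for all
subgroups of finite index. The same holds for braid groups, for hyperelliptic
mapping class groups and for mapping class groups of closed non-orientable
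surfaces. These results follow from a separation theorem with uniformly
bounded defect, which is valid for arbitrary subgroups.
\end{abstract}

\maketitle

An integral chain in a group $G$ is a finite formal sum $c=\sum n_ig_i$ with
$n_i\in\Z$ and $g_i\in G$. Its stable commutator length $\scl_G(c)$ measures
the least complexity, per unit of degree, of a surface bounding a multiple of
$c$. It is infinite if $c$ is non-zero in $H_1(G;\R)$, and otherwise it is
given by Bavard duality\footnote{See~\cite[Chapter~2]{Ca} for this formula and
for the elementary properties of quasi-homomorphisms used below.}:
\begin{equation}\label{e:bavard}
\scl_G(c)=\sup_{\varphi}\frac{\varphi(c)}{2D(\varphi)} \ .
\end{equation}
Here $\varphi$ runs over the homogeneous quasi-homomorphisms on $G$, the
number $D(\varphi)$ is the defect, and $0/0$ is read as $0$. Calegari and
Fujiwara showed that negative curvature forces a gap in the values of this
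function:

\begin{thm}[\cite{CF}]\label{t:CF}
For every word-hyperbolic group $G$ there is an $\varepsilon>0$ such that no
integral chain $c$ in $G$ satisfies $0<\scl_G(c)<\varepsilon$.
\end{thm}

They also obtained estimates for pseudo-Anosov mapping classes. Arbitrary
mapping classes were treated by Bestvina, Bromberg and Fujiwara, who proved a
gap theorem for single elements:

\begin{thm}[\cite{BBF2}]\label{t:BBF}
Let $G$ have finite index in the mapping class group of a closed orientable
surface, possibly with punctures. There is an $\varepsilon(G)>0$ such that no
element $g\in G$ satisfies $0<\scl_G(g)<\varepsilon(G)$.
\end{thm}

This leaves the problem whether mapping class groups have a gap for chains, as
hyperbolic groups do. The two kinds of gap can behave quite differently. For
example, all right-angled Artin groups have the gap $\frac12$ for elements,
whereas Chen and Heuer~\cite{CH} found that their optimal gaps for chains can
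be arbitrarily small. We solve the problem, and at the same time remove the
dependence of the constant on the subgroup.

Throughout, $\Sigma$ is a closed connected oriented surface of genus $h$ with
$p$ punctures, where $3h-3+p\geq 2$, and $\Mod(\Sigma)$ is its group of
orientation-preserving mapping classes.

\begin{thm}\label{t:main}
Let $\Gamma$ be one of the following groups:
\begin{itemize}
\item[(a)] $\Mod(\Sigma)$, or more generally the centralizer in
$\Mod(\Sigma)$ of a finite subgroup of the extended mapping class group;
\item[(b)] the mapping class group of a compact connected oriented surface
with non-empty boundary, possibly with punctures.
\end{itemize}
Then there is an $\varepsilon>0$ such that for every subgroup
$G\subset\Gamma$ of finite index and every integral chain $c$ in $G$,
$$
\scl_G(c)=0 \qquad\text{or}\qquad \scl_G(c)\geq\varepsilon \ .
$$
\end{thm}

Case~(a) includes the hyperelliptic mapping class groups and, by~\cite{BC},
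the mapping class groups of closed non-orientable surfaces of genus at least
$3$. Case~(b) includes the braid groups.

To say which alternative occurs we need some terminology. Call a mapping class
{\it basic} if it is a non-zero power of a Dehn twist, or if it is
pseudo-Anosov on a connected subsurface $Z\subset\Sigma$, is the identity
outside $Z$, and does not twist around $\partial Z$. The last condition means
that it has bounded orbits in the annular curve graph of every component of
$\partial Z$. We allow $Z=\Sigma$. Every mapping class $g$ has a power $g^N$,
with $N>0$, which is a product $v_1\cdots v_r$ of basic elements with distinct
and pairwise disjoint supports. For given $N$ these {\it components} are
unique, see Lemma~\ref{l:NT}. For any subgroup $G\subset\Mod(\Sigma)$ let
$V_G$ be the $\Q$-vector space generated by symbols $[v]$, one for each basic
element $v\in\Mod(\Sigma)$, subject to
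$$
[v^k]=k[v] \quad (k\neq 0) \ , \qquad [fvf^{-1}]=[v] \quad (f\in G) \ .
$$
We put $\nu_G(g)=\frac1N\sum_i[v_i]$. This does not depend on $N$, and we
extend it linearly to chains.

\begin{thm}\label{t:sep}
There is a constant $C$, depending only on $\Sigma$, with the following
property. If $G\subset\Mod(\Sigma)$ is any subgroup and $c$ is an integral
chain in $G$ with $\nu_G(c)\neq 0$, then there is a homogeneous
quasi-homomorphism $\varphi\colon G\rightarrow\R$ with
$$
\varphi(c)\geq 1 \qquad\text{and}\qquad D(\varphi)\leq C \ .
$$
\end{thm}

Neither the number of terms of $c$, nor their coefficients, nor their
translation lengths enter into $C$. The group $G$ need not be finitely
generated, and need not contain any power of the components of its elements.
Applied to the chain $g_1-g_2$, the theorem shows that if
$\nu_G(g_1)\neq\nu_G(g_2)$, then the commutator length of $g_1^ng_2^{-n}$ in
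$G$ is at least $(n-C)/2C$ for all $n>0$.

Several ingredients come from earlier work. That conjugate commuting factors
can cancel under all homogeneous quasi-homomorphisms was observed by Endo and
Kotschick~\cite{EK}, and this is the mechanism behind the alternative
$\scl_G(c)=0$. For subgroups of finite index in $\Mod(\Sigma)$, the
qualitative principle that quasi-homomorphisms detect exactly the uncancelled
components is due to Bestvina, Bromberg and Fujiwara~\cite{BBF2}. We use their
actions on hyperbolic graphs~\cite{BBF1} and their device of looking at a
component with maximal support. We also use the counting construction of
Epstein and Fujiwara~\cite{EF}, and the idea from~\cite{CF} of separating the
longest element from the shorter ones. What is new is the uniformity in $c$
and in $G$. To obtain it we discard cancelling components before choosing what
to count, we measure the remaining ones against generators chosen
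independently of $G$, and we count all segments of a given length along an
axis, instead of the translates of one segment.

\begin{proof}[The proof of Theorem~\ref{t:sep}]
We call a constant {\it uniform} if it depends only on $\Sigma$.

A {\it domain} is an isotopy class of connected essential subsurfaces of
$\Sigma$ other than pairs of pants. Annuli and $\Sigma$ itself are included.
Two distinct domains are disjoint, or one is properly contained in the other,
or they overlap. By convention the annulus around a component of $\partial Z$
is disjoint from $Z$, and is not contained in it. The complexity of a domain
is the maximal size of a system of disjoint, non-isotopic, essential
non-peripheral curves in it. It increases strictly under proper inclusion. We
write $\CC(Z)$ for the curve graph of $Z$, and $\pi_Z$ and $d_Z$ for the
subsurface projection and the distance between projections~\cite{MM2}. If $Z$
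is not an annulus, then $\hat Z$ denotes the surface obtained by replacing its
boundary components by punctures. We need the following known facts.

\begin{itemize}
\item[(F1)] A basic element with support $Z$ acts loxodromically on $\CC(Z)$,
with stable translation length at least a uniform $\tau_0>0$,
see~\cite{MM1,MM2}.

\item[(F2)] If $Z$ is not an annulus, then $\Mod(\hat Z)$ acts acylindrically
on $\CC(Z)$: for every $r$ there are $\ell$ and $n_0$ such that at most $n_0$
elements move both of two given vertices at distance $\geq\ell$ by at most
$r$. This is Bowditch's theorem~\cite{Bo}; the case of the Farey graph is
elementary. In particular the commensurator of a pseudo-Anosov cyclic subgroup
is virtually cyclic, compare~\cite{BF}.

\item[(F3)] If $W$ and $Z$ overlap and a multicurve $\beta$ cuts both, then
the smaller of $d_W(\partial Z,\beta)$ and $d_Z(\partial W,\beta)$ is
uniformly bounded. This is Behrstock's inequality~\cite{Be}.

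\item[(F4)] There is a normal subgroup $\cS\subset\Mod(\Sigma)$ of finite
index with the following properties, see~\cite{BBF1}
and~\cite[Section~2]{BBF2}. For non-annular $Z$ the stabilizer of $Z$ in $\cS$
has torsion-free image in $\Mod(\hat Z)$. Distinct members of an $\cS$-orbit
$\bY$ of domains overlap. For each such orbit, $\cS$ acts on a hyperbolic
graph $\CC(\bY)$ which contains the graphs $\CC(W)$, $W\in\bY$, equivariantly
as disjoint, convex, isometrically embedded subgraphs. For distinct
$W,W'\in\bY$ the nearest point projection of $\CC(W')$ to $\CC(W)$ lies within
uniform distance of $\pi_W(\partial W')$.
\end{itemize}

There are only finitely many $\cS$-orbits of domains, so the graphs $\CC(\bY)$
are $\delta$-hyperbolic with a uniform $\delta$. For $\bY=\{\Sigma\}$ one has
$\CC(\bY)=\CC(\Sigma)$.

We shall often use that a product of commuting isometries with bounded orbits
has bounded orbits, together with the following observation:
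\begin{itemize}
\item[($\star$)] Let $v$ be basic with support $Z$, and let $W\neq Z$ be a
domain which is disjoint from $Z$ or contains $Z$. Then $v$ preserves $W$ and
has bounded orbits in $\CC(W)$.
\end{itemize}
If $W$ is the annulus around a component of $\partial Z$, this is part of the
definition of a basic element. In all other cases $v$ fixes a curve which cuts
$W$. It follows from ($\star$) and (F1) that a non-trivial multitwist has
unbounded orbits in the annular graph of one of its curves.

\begin{lem}\label{l:NT}
There is a uniform $N>0$ such that, for every $g\in\Mod(\Sigma)$, the power
$g^N$ is a product of basic elements of $\cS$ with distinct and pairwise
disjoint supports. A mapping class has at most one decomposition into basic
elements with distinct and pairwise disjoint supports.
\end{lem}

\begin{proof}
This is a form of the Nielsen--Thurston decomposition,
compare~\cite[Section~4]{BBF2}. A uniform power of $g$ is a product of powers
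of Dehn twists and of partial pseudo-Anosov maps with disjoint supports. The
number of prongs of an invariant foliation is uniformly bounded. After taking
a further uniform power we may therefore assume that each partial
pseudo-Anosov factor $v$ fixes every prong at the boundary of its support $Z$.

Let $\alpha$ be a component of $\partial Z$. Choose a point on each boundary
circle of the compactified annular cover of $\alpha$. On a side where $Z$ lies
take the endpoint of a prong, and on any other side take a limit point of the
adjacent component of $\Sigma\setminus\partial Z$. These two points are fixed
by $v$ and by all twists along components of $\partial Z$. The arcs joining
them form a copy of $\Z$ in the annular graph. On it $v$ acts by a
translation, the twist along $\alpha$ translates by $\pm1$, and the other
boundary twists act trivially. Multiplying $v$ by a multitwist along
$\partial Z$ thus makes it basic, and we absorb the correction into the twist
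factors. One more uniform power puts all the factors into $\cS$.

In any decomposition the non-annular supports and the pseudo-Anosov classes
induced on them are determined by the product. Hence corresponding factors of
two decompositions differ by a multitwist along the boundary of their support.
This multitwist has bounded orbits in the annular graphs of its curves, so it
is trivial. The twist factors then agree as well.
\end{proof}

From now on $N$ is fixed. Next we attach to every basic $u\in\cS$ an infinite
cyclic group $B(u)\subset\cS$ containing $u$. If $u$ is a power of a twist,
then $B(u)$ consists of all powers of this twist which lie in $\cS$. Otherwise
let $Z$ be the support of $u$, and let $E$ be the commensurator of the image
of $\langle u\rangle$ inside the image in $\Mod(\hat Z)$ of the
$\cS$-stabilizer of $Z$. By (F2) and (F4) the group $E$ is infinite cyclic.
The elements of $\cS$ which are supported in $Z$ and map into $E$ form a
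central extension of a cyclic group by a group of boundary multitwists, hence
an Abelian group. Let $B(u)$ be the subgroup of those elements which do not
twist around $\partial Z$. It contains no non-trivial multitwist, so it
injects into $E$.

In both cases every non-trivial $v\in B(u)$ is basic and satisfies
$B(v)=B(u)$, and the construction commutes with conjugation. Moreover,
\begin{equation}\label{e:noflip}
f\in\cS \ \text{ and } \ fuf^{-1}\in B(u) \quad\Longrightarrow\quad fuf^{-1}=u \ .
\end{equation}
For twists this holds because $f$ preserves the orientation of $\Sigma$. In
the other case $f$ preserves $Z$ and its image lies in the Abelian group $E$,
so that $u$ and $fuf^{-1}$ have the same image in $E$.

We now turn to the construction of quasi-homomorphisms. Let $X$ be a
$\delta$-hyperbolic graph. For a suitable integer $K_0=K_0(\delta)$, call a
map $a$ from $\R$ to the vertices of $X$ a {\it line} if
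$$
\big\vert\, d(a(s),a(t))-\vert s-t\vert\,\big\vert\leq K_0
\quad\text{for all } s,t \ .
$$
We take $K_0$ so large that every loxodromic isometry $v$, of stable
translation length $\tau(v)$, has an {\it axis}, meaning a line $a$ with
$$
d\big(v^ka(t),a(t+k\tau(v))\big)\leq K_0
\quad\text{for all } k\in\Z,\ t\in\R \ .
$$
This is a standard consequence of hyperbolicity, as is the fact that two axes
of $v$ agree up to a shift of the parameter and an error depending only on
$\delta$. The {\it reverse} of a line $a$ is $t\mapsto a(-t)$. Given $K$ and
$R$, we say that a line $b$ {\it follows} a line $a$ if there are $s<s'$ and
$t$ with
$$
d(b(s),a(t))\leq K \qquad\text{and}\qquad d(b(s'),a(t+R))\leq K \ .
$$

\begin{lem}\label{l:count}
There are $K$, $R_0$ and $D$, depending only on $\delta$, with the following
property. Let a group $G$ act on $X$, let $\cA$ be a $G$-invariant set of
lines, and let $R\geq R_0$. Then there is a $G$-invariant antisymmetric
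function $F$ on pairs of vertices such that:
\begin{enumerate}
\item $\vert F(x,y)\vert\leq d(x,y)$ and
$\vert F(x,y)+F(y,z)+F(z,x)\vert\leq D$ for all $x,y,z$;
\item if neither the line $b$ nor its reverse follows a member of $\cA$, then
$F$ vanishes on all pairs of points of $b$;
\item if $a\in\cA$ and the reverse of $a$ follows no member of $\cA$, then
$F(a(0),a(nR))\geq n-K_0$ for all integers $n>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a geodesic edge path a {\it tile} if it runs from $a(t)$ to $a(t+R)$ for
some $a\in\cA$ and $t\in\R$. Put $w=K_0+1$ and take $R_0\geq K_0+2w$, so that
tiles have length at least $2w$. For an edge path $\gamma$ let $n(\gamma)$ be
the maximal number of non-overlapping subpaths which are tiles. Define the
cost of $\gamma$ to be $\vert\gamma\vert-w\,n(\gamma)$. This is an integer
between $\vert\gamma\vert/2$ and $\vert\gamma\vert$. Let $\psi(x,y)$ be the
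least cost of a path from $x$ to $y$, and set
$$
F(x,y)=\psi(y,x)-\psi(x,y) \ .
$$
The function $\psi$ is $G$-invariant, satisfies the triangle inequality, and
lies between $0$ and $d$.

Cutting a path at a vertex raises the total cost by at most $w$. If $\gamma'$
is a subpath, from $q$ to $q'$, of a path of least cost, then comparison with
a geodesic from $q$ to $q'$ gives $\vert\gamma'\vert/2\leq d(q,q')+2w$. Thus
paths of least cost are $(2,4w)$-quasi-geodesics, whatever $R$ and $\cA$ may
be. By the Morse lemma there is an $L=L(\delta)$ such that, for any $x,y,z$,
some vertex $m$ is within $L$ of paths of least cost for all six ordered pairs
of these points. For each such pair, say $(x,y)$, we obtain
$$
0\leq\psi(x,m)+\psi(m,y)-\psi(x,y)\leq w+2L \ .
$$
In the cyclic sum of $F$ the terms involving $m$ cancel. This proves~(1) with
$D=3(w+2L)$.

Again by the Morse lemma, a path of least cost from $b(s_0)$ to $b(s_1)$,
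where $s_0<s_1$, stays within some $K=K(\delta)$ of the line $b$, and
backtracks along $b$ by an amount bounded in terms of $\delta$. So if $R_0$ is
large enough and the path contains a tile, then $b$ follows a member of $\cA$.
Consequently $\psi(b(s_0),b(s_1))=d(b(s_0),b(s_1))$ whenever $b$ follows no
member of $\cA$. This gives~(2). In the situation of~(3) it gives
$\psi(a(nR),a(0))\geq nR-K_0$, while a concatenation of $n$ tiles shows that
$\psi(a(0),a(nR))\leq n(R+K_0-w)=nR-n$.
\end{proof}

By~(1), moving one argument of $F$ by a distance $r$ changes its value by at
most $r+D$, and $g\mapsto F(x,gx)$ is a quasi-homomorphism on $G$ of defect at
most $D$. Its homogenization $\varphi$ is independent of $x$ and satisfies
\begin{equation}\label{e:phi}
D(\varphi)\leq 2D \qquad\text{and}\qquad \vert\varphi(g)-F(x,gx)\vert\leq D \ .
\end{equation}

We apply this to $X=\CC(\bY)$, for an $\cS$-orbit $\bY$. If the support $W$ of
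a basic element of $\cS$ belongs to $\bY$, we always take its axes inside
$\CC(W)$. Note that if a line follows a line contained in $\CC(W)$, then its
nearest point projection to $\CC(W)$ has diameter at least $R$ minus a uniform
constant. The next two lemmas restrict the axes which can do so.

\begin{lem}\label{l:follow}
The following holds for every $M$ exceeding a uniform constant. Let
$u,v\in\cS$ be basic elements with supports in $\bY$ and with
$\tau(v)\leq\tau(u)$, and put $R=M\tau(u)$. If an axis of $v$ follows an axis
of $u$, then $v\in B(u)$.
\end{lem}

\begin{proof}
Since $R\geq M\tau_0$ is large, (F4) shows that $u$ and $v$ have the same
support $W$. If $W$ is an annulus we are done. Otherwise put $\tau=\tau(u)$,
and let $a$ be the axis of $u$. Up to a shift of the parameter, the axis of
$v$ is uniformly close to $a$ on an interval $[t,t+R]$. Hence there is a
uniform $K_1\geq K_0$, independent of $M$, such that $v^{\pm1}a(s)$ is within
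$K_1$ of $a(s\pm\tau(v))$ whenever both parameters lie in this interval. For
$k\geq0$ the element $v^{-1}u^{-k}vu^k$ therefore moves $a(s)$ by at most
$4K_1$ for all $s\in[t,t+R-(k+1)\tau]$.

Take $\ell$ and $n_0$ from (F2) with $r=4K_1$, and suppose that
$M\geq n_0+1+(\ell+K_0)/\tau_0$. Then two of these commutators with
$0\leq k\leq n_0$ coincide in $\Mod(\hat W)$. Thus the image of $v$ commutes
with a non-zero power of the image of $u$, and so $v\in B(u)$.
\end{proof}

\begin{lem}\label{l:small}
Let $f$ be a product of basic elements of $\cS$ with distinct and pairwise
disjoint supports, none of which contains or equals a member of $\bY$. If $f$
is loxodromic on $\CC(\bY)$, then the projection of an axis of $f$ to
$\CC(W)$ has uniformly bounded diameter for every $W\in\bY$.
\end{lem}

\begin{proof}
For a single factor compare~\cite[Section~2]{BBF2}. If no support overlapped
$W$, then $f$ would have bounded orbits by~($\star$). So some support $Z$
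overlaps $W$. By (F1) and ($\star$) the element $f$ is loxodromic on $\CC(Z)$,
whence $d_Z(\partial W,f^n\partial W)\rightarrow\infty$ as
$\vert n\vert\rightarrow\infty$. For large $\vert n\vert$ the domain $f^nW$ is
therefore different from $W$, and so overlaps it, and (F3) gives a uniform
bound for $d_W(\partial Z,f^n\partial W)$.

Take $x\in\CC(W)$. By (F4), for large $n$ the projections of $f^{-n}x$ and
$f^nx$ to $\CC(W)$ are both uniformly close to $\pi_W(\partial Z)$. As
$\CC(W)$ is convex, a geodesic between these two points has a projection of
uniformly bounded diameter. Any two points on an axis of $f$ are uniformly
close to this geodesic once $n$ is large enough.
\end{proof}

Now let $c=\sum n_ig_i$ be an integral chain in $G$ with $\nu_G(c)\neq0$.
Assume first that $G\subset\cS$. Consider the groups $B(v)$, where $v$ runs
over the components of all the $g_i^N$. Choose one group from each
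$G$-conjugacy class that occurs, and let $u_1,\ldots,u_s$ be generators of the
chosen groups. Each component $v$ is then $G$-conjugate to a power $u_j^l$,
where $j$ is unique, and $l$ is unique by~\eqref{e:noflip}. Let $m_j$ be the
sum of the numbers $n_il$ over all $i$ and all components of $g_i^N$ that
belong to the index $j$. Then
$$
N\nu_G(c)=\sum_j m_j[u_j] \qquad\text{with } m_j\in\Z \ .
$$
After inverting some of the $u_j$ we have $m_j\geq0$ for all $j$, and by
assumption some $m_j$ is positive.

Among the supports of the $u_j$ with $m_j>0$ pick one of maximal complexity,
and let $\bY$ be its $\cS$-orbit. Among the $u_j$ with $m_j>0$ and support in
$\bY$ pick one of maximal translation length, say $u_1$. The elements with
$m_j=0$ are ignored in both choices; they may well have larger supports or
larger translation lengths. Let $a$ be an axis of $u_1$, and apply
Lemma~\ref{l:count} with
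$$
X=\CC(\bY) \ , \qquad \cA=\{\,fa \mid f\in G\,\} \ , \qquad R=M\tau(u_1) \ .
$$
Here $M$ is a uniform constant, chosen so large that Lemma~\ref{l:follow}
applies and that $M\tau_0$ exceeds $R_0$ and the finitely many other uniform
bounds with which $R$ is compared below. Let $F$ and $\varphi$ be the
resulting functions. We evaluate $\varphi$ on each $g_i$.

Suppose that no component of $g_i^N$ has a support which contains or equals a
member of $\bY$. If $g_i^N$ is not loxodromic on $X$, then $\varphi(g_i)=0$
because $\vert F\vert\leq d$. If it is loxodromic, then by Lemma~\ref{l:small}
neither its axis nor the reverse follows a member of $\cA$, and again
$\varphi(g_i)=0$.

Suppose next that the support of a component $v$ of $g_i^N$ contains or equals
some $W\in\bY$. There is only one such component, since distinct members of
$\bY$ overlap. By~($\star$) all the other components have bounded orbits in
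$\CC(W)$, and hence in $X$. Thus $d(g_i^{Nn}x,v^nx)$ is bounded in $n$, for
every vertex $x$. Write $v=fu_j^lf^{-1}$ with $f\in G$. Using~\eqref{e:phi}
and the $G$-invariance of $F$ we find
$$
F(x,u_j^{ln}x)=F(fx,v^nfx)=nN\varphi(g_i)+O(1) \qquad (n\in\Z) \ .
$$
It follows that there is a number $\lambda_j$, depending only on $j$, with
$$
F(x,u_j^nx)=n\lambda_j+O(1) \quad (n\in\Z)
\qquad\text{and}\qquad N\varphi(g_i)=l\lambda_j \ .
$$
Note that this does not require any power of $u_j$ to lie in $G$. Summing over
$i$ gives
\begin{equation}\label{e:sum}
N\varphi(c)=\sum_j m_j\lambda_j \ ,
\end{equation}
where the sum is over those $j$ for which the support of $u_j$ contains or
equals a member of $\bY$. The terms with $m_j=0$ drop out. In the other terms
the support of $u_j$ is itself a member of $\bY$, by the maximality of the
complexity, and $\tau(u_j)\leq\tau(u_1)$.

Consider such a term with $j\neq1$. For $f\in G$ the line $fa$ is an axis of
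$fu_1f^{-1}$. If an axis of $u_j^{\pm1}$ followed it, then
Lemma~\ref{l:follow} would give $B(u_j)=fB(u_1)f^{-1}$, contrary to the choice
of the $u_j$. So $\lambda_j=0$ by Lemma~\ref{l:count}(2).

For $j=1$, suppose that the reverse of $a$ follows $fa$ for some $f\in G$.
Lemma~\ref{l:follow} gives $B(u_1)=B(fu_1f^{-1})$, so that $fu_1f^{-1}=u_1$
by~\eqref{e:noflip}. Then $a$ and $fa$ are both axes of $u_1$, and agree up to
a shift of the parameter and a uniform error. As $R$ is large, the reverse of
$a$ cannot follow $fa$, a contradiction. Lemma~\ref{l:count}(3) now yields
$\lambda_1\geq\tau(u_1)/R=1/M$. Since $m_1$ is a positive integer,
\eqref{e:phi} and \eqref{e:sum} give
$$
\varphi(c)\geq\frac{1}{NM} \qquad\text{and}\qquad D(\varphi)\leq2D \ .
$$
After rescaling, this settles the case $G\subset\cS$ with the constant
$C_0=2DNM$.

For a general $G$ put $G_0=G\cap\cS$. This is a normal subgroup of index
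$e\leq[\Mod(\Sigma):\cS]$. Let $T$ be a set of coset representatives, and
consider the integral chain
$$
c_0=\sum_i\sum_{t\in T}n_i\,tg_i^et^{-1}
$$
in $G_0$. The natural map $V_{G_0}\rightarrow V_G$ sends $\nu_{G_0}(c_0)$ to
$e^2\nu_G(c)\neq0$. So there is a homogeneous quasi-homomorphism $\varphi_0$
on $G_0$ with $\varphi_0(c_0)\geq1$ and $D(\varphi_0)\leq C_0$. Write
$\overline{g}\in T$ for the representative of $G_0g$. The transfer
$$
g\longmapsto\sum_{t\in T}\varphi_0\big(tg\,(\overline{tg})^{-1}\big)
$$
is a quasi-homomorphism on $G$ of defect at most $eC_0$. Its homogenization,
multiplied by $e$, is $\varphi(g)=\sum_{t\in T}\varphi_0(tg^et^{-1})$. We have
$\varphi(c)=\varphi_0(c_0)\geq1$ and $D(\varphi)\leq2e^2C_0$. Thus
Theorem~\ref{t:sep} holds with $C=2[\Mod(\Sigma):\cS]^2C_0$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{t:main}]
In case~(a) let $Q$ be the finite group centralized by $\Gamma$. In case~(b)
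let $Q$ be trivial, and form $\Sigma$ by gluing a one-holed surface of genus
$2$ to each boundary component of the given surface. This identifies $\Gamma$
with the subgroup of $\Mod(\Sigma)$ of classes supported in the given surface,
see~\cite[Theorem~3.18]{FM}.

Let $G\subset\Gamma$ have finite index. If $\nu_G(c)\neq0$, then
Theorem~\ref{t:sep} and~\eqref{e:bavard} give $\scl_G(c)\geq1/(2C)$. It
remains to prove that $\scl_G(c)=0$ if $\nu_G(c)=0$. For this it is enough to
show that every homogeneous quasi-homomorphism $\varphi$ on $G$, including
every homomorphism to $\R$, factors through $\nu_G$.

Let $g\in G$ and $g^N=v_1\cdots v_r$. Conjugation by $Q$ preserves the class
of basic elements and fixes $g^N$. By the uniqueness in Lemma~\ref{l:NT} it
permutes the $v_i$. Call a basic element $v$ {\it relevant} if it has a
non-zero power in common with such a component $v_i$, for some $g\in G$. If
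$v$ is relevant and $k>0$ is sufficiently divisible, then the elements
$qv^kq^{-1}$, $q\in Q$, commute with each other. Their product lies in
$\Gamma$: in case~(a) it commutes with $Q$, and in case~(b) it is supported in
the given surface. Making $k$ more divisible we can assume that the product
lies in $G$. Put
$$
\Lambda(v)=\frac{1}{k\vert Q\vert}\,\varphi\Big(\prod_{q\in Q}qv^kq^{-1}\Big) \ ,
$$
and put $\Lambda(v)=0$ if $v$ is not relevant. By the homogeneity of $\varphi$
this does not depend on $k$, and $\Lambda(v^l)=l\Lambda(v)$. It is invariant
under conjugation by $G$ because $G$ centralizes $Q$. Hence $\Lambda$ defines
a linear map $V_G\rightarrow\R$. Finally,
$$
\prod_{i=1}^r\prod_{q\in Q}qv_i^kq^{-1}=g^{Nk\vert Q\vert} \ ,
$$
and $\varphi$ is additive on commuting elements. Therefore
$\varphi(g)=\Lambda(\nu_G(g))$, as required.
\end{proof}

\begin{rem}
For Dehn twists the argument gives a linear bound. Let $G\subset\Mod(\Sigma)$
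be any subgroup and $c$ an integral chain of multitwists in $G$. For a
$G$-orbit $O$ of curves let $n_O$ be the total exponent in $c$ of the twists
along curves in $O$. Then
$$
\scl_G(c)\geq\varepsilon'\sum_O\vert n_O\vert
$$
with a uniform $\varepsilon'>0$, however many orbits there are.

Indeed, the transfer reduces us to $G\subset\cS$. Each $u_j$ is then the
$k_j$-th power of a twist, so that $\tau(u_j)=\vert k_j\vert$, and
$m_jk_j=Nn_O$ for the corresponding orbit $O$. Let $\bY$ be the $\cS$-orbit of
annuli which carries the largest share of $\sum\vert n_O\vert$. Let $\cA$
consist of the $G$-translates of axes of all the $u_j$ with support in $\bY$,
and let $R$ be a large uniform constant. All lines of $\cA$ in a given
$\CC(W)$ point in the same direction, so Lemma~\ref{l:count}(3) gives
$\lambda_j\geq\vert k_j\vert/R$ for all these $j$ simultaneously. The claim
follows from~\eqref{e:sum}.
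\end{rem}

\begin{rem}
We have not tried to make $\varepsilon$ explicit. It must depend on the
surface, since the stable commutator length of a non-separating Dehn twist is
positive and tends to zero as the genus grows, see~\cite{Ko}.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{t:main} applies, with $Q$ trivial and with the same
constant, to every subgroup of $\Mod(\Sigma)$ which contains a non-zero power
of each component of each of its elements. Examples are stabilizers of
multicurves and purely pseudo-Anosov subgroups. For other subgroups, such as
the Torelli group, Theorem~\ref{t:sep} still bounds $\scl_G(c)$ from below
when $\nu_G(c)\neq0$. We make no claim about their chains with $\nu_G(c)=0$.
\end{rem}

\bigskip

\end{document}
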